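\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\bV}{{\bf V}}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\add}{{\rm add}}
\newcommand{\cof}{{\rm cof}}

\begin{document}

\title[Measured schemes]{Measured schemes: real functions on non-null sets
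when the continuum is large}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 03E35; Secondary 03E17, 26A15, 28A20}

\begin{abstract}
Ros{\l}anowski and Shelah built a model of $\con=\aleph_2$ in which
\begin{itemize}
\item every sup-measurable function is measurable, and
\item every real function is continuous on a non-null set.
\end{itemize}
We find all the values of the continuum that these statements allow. The
first, alone or together with the second, is consistent with $\con=\kappa$
exactly when $\cf(\kappa)>\omega_1$. The second is consistent with
$\con=\kappa$ exactly when $\kappa\geq\aleph_2$ and $\cf(\kappa)>\omega$.

We also show that, consistently, every function $f:\R^n\to\R$ is covered by
countably many continuous functions on $A^n$, for some set $A$ of full outer
measure. For $n\geq 2$, finitely many functions provably do not suffice. This
answers the measure case of a question of Shelah.
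\end{abstract}

\maketitle

\section{Introduction}
Let us call a set {\em full\/} if it meets every Borel set of positive
measure. A function $F:\R^2\to\R$ is {\em sup-measurable\/} if
$x\mapsto F(x,g(x))$ is Lebesgue measurable whenever $g$ is. We study the
following two statements.
\begin{enumerate}
\item[(SM)] Every sup-measurable function is Lebesgue measurable.
\item[(vW)] Every $f:\R\to\R$ agrees with a Borel function on a full set.
\end{enumerate}
By Lusin's theorem and an exhaustion argument, (vW) is equivalent to the
statement of von Weizs\"acker's problem: every real function agrees with a
continuous one on a non-null set.

Both statements fail under CH. Ros{\l}anowski and Shelah \cite{RS} proved that
they are jointly consistent. Their model comes from a countable support
iteration, a method that cannot make the continuum larger than $\aleph_2$, and
we know of no earlier model of either statement with $\con>\aleph_2$. The
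category analogues were shown consistent by Ciesielski and Shelah \cite{CS}
and by Shelah \cite{Sh473}. Greenberg and Shelah \cite{GS} obtained the
category analogue of (vW) with a large continuum, by a finite support
iteration close to Cohen forcing. We prove the following.

\begin{theorem}\label{A}
Assume GCH, and let $\kappa\geq\aleph_2$ be a cardinal of uncountable
cofinality. In a cofinality preserving extension, $\con=\kappa$ and
{\rm (vW)} holds. If $\cf(\kappa)>\omega_1$, then {\rm (SM)} holds there too.
\end{theorem}

\begin{theorem}\label{B}
{\rm (SM)} implies that $\cof(\cN)=\con$ and $\cf(\con)>\add(\cN)$. In
particular, it implies $\cf(\con)>\omega_1$.
\end{theorem}

So no restriction on $\kappa$ in Theorem \ref{A} can be weakened. It also
follows that (vW) does not imply (SM).

Next we turn to several variables. Shelah \cite[\S0, $(**)$]{Sh473} asked
whether, consistently, every $f:\R^2\to\R$ is covered by two continuous
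functions on $A\times A$ for some non-meagre, or non-null, set $A$, and
similarly in higher dimensions. (A family of functions {\em covers\/} $f$ on a
set if at each point of that set some member of the family agrees with $f$.)
Rabus and Shelah \cite{RaSh} obtained a positive result with $A$ merely
uncountable. For non-null sets the answer is negative, for a simple reason.

\begin{proposition}\label{finite}
There is a Borel $f:\R^2\to\R$ such that for no non-null $A$ is $f$ covered on
$\{(x,y)\in A^2:x\neq y\}$ by finitely many functions continuous on that set.
\end{proposition}

\begin{proof}
Partition $\R$ into Borel sets $E_k$ ($k<\omega$), each of positive measure in
every interval, and let $f(x,y)=k$ if $x-y\in E_k$. Given $A$, pick distinct
$a,b\in A$ all of whose neighbourhoods meet $A$ in non-null sets. Let $U,U'$
be disjoint bounded neighbourhoods of $a,b$, and let $H,H'$ be Borel hulls of
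$A\cap U$, $A\cap U'$. The measure of $H\cap(H'+t)$ is continuous in $t$ and
not identically zero, so its integral over $E_k$ is positive. Thus
$f^{-1}\{k\}$ has positive measure in $H\times H'$, and by Fubini's theorem it
meets $(A\cap U)\times(A\cap U')$. Hence $f\rest A^2$ is unbounded near
$(a,b)$. Finitely many continuous functions are bounded near that point.
\end{proof}

Hence countably many functions is the best one can hope for, and this is
attained.

\begin{theorem}\label{C}
Assume $\bV={\bf L}$, and let $\kappa>\aleph_\omega$ be regular. In a
cofinality preserving extension, $\con=\kappa$ and for every $n\geq1$ and
every $f:\R^n\to\R$ there is a full set $A\subseteq\R$ such that $f$ is
covered on $A^n$ by countably many continuous functions from $\R^n$ to $\R$.
\end{theorem}

The case $n=1$ is equivalent to (vW). The models of Theorems \ref{A} and
\ref{C} are different, and we do not know whether the conclusion of \ref{C}
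is consistent with (SM).
\medskip

Instead of iterating, we construct a directed family of measures on countable
products that agree with each other asymptotically. After one Cohen real is
added, such a family determines a ccc algebra (Section 2). For Theorem \ref{A}
the family is generic (Sections 3 and 4). For Theorem \ref{C} it is defined
from a ladder system (Section 5).

Several ingredients have earlier sources. The form of the generic functions
$h_\beta$, and the idea of making their graphs meet full subsets of the plane,
come from \cite{RS}. Restricted memory is used for the category problem in
\cite{GS}. Our use of the Cohen real is modelled on Todorcevic's construction
of a Suslin tree from a Cohen real \cite{To87}. Lemma \ref{narrow} is a
variant of Koszmider's coherent families \cite{Ko}, and higher dimensional
$\Delta$--systems as in Section 5 go back to Shelah \cite{Sh89}. For other
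algebras built from small pieces that carry measures, see Magidor and Plebanek
\cite{MP}.
\medskip

\noindent{\bf Notation:}\quad We follow \cite{BJ}, except that, as in
\cite{RS}, $p\leq q$ means that $q$ is the stronger condition.
\begin{enumerate}
\item $\cN$ is the null ideal. ``Almost all $m$'' means all but finitely many,
and $=^*$ is equality at almost all places.
\item $\bC=2^{<\omega}$ is Cohen forcing. Its generic real is viewed as a set
$c\subseteq\omega$.
\item Finite sets and their products carry the uniform probability measures.
For a signed measure, $\|\nu\|=\sup\{|\int\varphi\,d\nu|:|\varphi|\leq1\}$.
\item An {\em elementary submodel\/} is one of a large enough
${\mathcal H}(\chi)$.
\end{enumerate}

\section{Measured Schemes}
\noindent{\bf Basic Notation:}\quad Fix an uncountable cardinal $\kappa$. Let
$L_m=2^{2^m}$ and $N_m=L_m^{12}$, and regard $N_m$ as a cyclic group. Put
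\[\Omega_m=\{-1,1\}^{N_m},\quad\Omega=\prod_m\Omega_m,\quad X=\prod_mN_m,
\quad Y=\{-1,1\}^\omega.\]
Fix a measure preserving homeomorphism $\pi:\Omega\to X$. For
$z\in\Omega^\kappa$ we write $x_\alpha=\pi(z_\alpha)$. Given also an infinite
$c\subseteq\omega$, we define a continuous $h_\beta:X\to Y$ by
\[h_\beta(x)(|c\cap m|)=z_\beta(m)(x(m))\qquad(m\in c).\]
A function of $(c,z)\in{\mathcal P}(\omega)\times\Omega^\kappa$, and possibly
of further variables, is {\em over $S$\/} if it depends on $z$ only through
$z\rest S$. When we call it Borel, we include the demand that it is over a
countable set. The same applies to sets, and $B_c$ is the section of $B$ at
$c$.

\begin{definition}
{\em A scheme\/} $p$ consists of a countable set $S_p\subseteq\kappa$ and the
following objects.
\begin{enumerate}
\item[(a)] {\em Kernels\/} $k^p_{\beta,m}(c,z,\sigma)>0$, for $\beta\in S_p$
and $m<\omega$, where $\sigma\in\Omega_m$. Each is a Borel function over
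$S_p\cap\beta$ with $\int k^p_{\beta,m}(c,z,\sigma)\,d\sigma=1$. At each {\em
level\/} $m$, all but finitely many kernels are {\em trivial}, that is,
identically 1. The numbers
\[d^p_m=\sum_\beta\sup|\log_2k^p_{\beta,m}|\]
satisfy $d^p_m\leq2^m$ and $d^p_m=o(2^m)$.
\item[(b)] Finite sets $\Phi^p_m$ of {\em tests}, with $|\Phi^p_m|=o(2^m)$. A
test is a Borel function $\varphi(c,z)\in[-1,1]$ over $S_p$.
\end{enumerate}
Kernels at coordinates outside $S_p$ are taken to be trivial.
\end{definition}

For $c\subseteq\omega$ and $j<\omega$, let $\mu^{c,j}_p$ be the law of the
following random $z$. We choose $z_\beta$ by induction on $\beta$. Given
$z\rest\beta$, the $z_\beta(m)$ are independent; $z_\beta(m)$ has density
$k^p_{\beta,m}(c,z,\cdot)$ if $j\leq m\in c$, and is uniform otherwise. We
write $\mu^c_p$ for $\mu^{c,0}_p$.

Concretely, take independent uniform $U_\beta\in[0,1]$, and let $z_\beta$ be
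the $U_\beta$--quantile of its conditional law in the lexicographic order of
$\Omega$. These laws are atomless, since $k^p_{\beta,m}\leq L_m$. So, almost
surely, $U_\beta$ is the value at $z_\beta$ of the conditional distribution
function. For $j=0$ we call this Borel function of $(c,z)$ {\em the noise of
$p$ at $\beta$}.

A set $T\subseteq S_p$ is {\em autonomous\/} if the kernels at coordinates in
$T$ are over $T$. Then, for $t\in\Omega^T$, let $\nu^{c,j}_{p,t}$ be the law
obtained by setting $z\rest T=t$ and choosing the other coordinates as above.
It is a version of the conditional law given $z\rest T=t$. For {\em every\/}
$t$, the noises at the coordinates outside $T$ are independent and uniform
under $\nu^{c,0}_{p,t}$.

Changing finitely many kernels replaces each of these measures by an
equivalent one. In particular, for $j\leq m$,
\begin{equation}\label{rho}
\mu^{c,j}_p=\rho^p_{j,m}\,\mu^{c,m}_p,\qquad
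L_j/L_m\leq\rho^p_{j,m}\leq L_m/L_j,
\end{equation}
where $\rho^p_{j,m}(c,z)=\prod_{i\in c\cap[j,m)}\prod_\beta
k^p_{\beta,i}(c,z,z_\beta(i))$.

\begin{definition}
\begin{enumerate}
\item For schemes $p,q$ let
\[e_j(p,q)=L_j\cdot\sup\Big\{\Big|\int\varphi\,d\mu^{c,j}_q-
\int\varphi\,d\mu^{c,j}_p\Big|:c\subseteq\omega,\ \varphi\in\Phi^p_j\Big\},\]
with $\sup\emptyset=0$. We put $p\leq q$ if $S_p\subseteq S_q$,
$\Phi^p_j\subseteq\Phi^q_j$ for almost all $j$, and $\lim_je_j(p,q)=0$.
\item A scheme $p$ {\em tests\/} a Borel set $B$ if $1_B\in\Phi^p_j$ for
almost all $j$.
\item A family $\cG$ of schemes is {\em adequate\/} if each countable subset
of $\cG$ has an upper bound in $\cG$, and each Borel set is tested by a member
of $\cG$.
\end{enumerate}
\end{definition}

The relation $\leq$ is a preorder. Without changing its kernels, any scheme
can be extended to test countably many given sets. Schemes on the same set
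that agree at almost all levels are equivalent. Accordingly, if a construction
yields only $d_m=o(2^m)$, we tacitly make the kernels at finitely many levels
trivial, to ensure $d_m\leq2^m$.

Let $\cG\in\bV$ be adequate and let $c$ be Cohen over $\bV$. Every countable
sequence of Borel subsets of $\Omega^\kappa$ in $\bV[c]$ consists of the
sections at $c$ of a sequence of Borel sets from $\bV$. The bounds $e_j(p,q)$
apply to this $c$ too, by $\Pi^1_1$ absoluteness. If $p\leq q$ and $p$ tests
$B$, then
\begin{equation}\label{null}
\mu^c_p(B_c)=0\quad\Longleftrightarrow\quad\mu^c_q(B_c)=0.
\end{equation}
Indeed, if the left side holds, then \eqref{rho} gives
$\mu^c_q(B_c)\leq L_j\mu^{c,j}_q(B_c)\leq e_j(p,q)$ for large $j$; the
converse is the same. So the sets $B_c$ such that $\mu^c_p(B_c)=0$ for some
(equivalently, every) $p\in\cG$ testing $B$ form a proper $\sigma$--ideal in
$\bV[c]$. Let $\bB=\bB(\cG)$ be the quotient of the Borel sets by this ideal.

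\begin{theorem}\label{ccc}
If $\cG$ is adequate, then $\bC*\bB(\cG)$ is ccc.
\end{theorem}

\begin{proof}
Suppose that some Cohen condition forces that the sets $B^\xi_c$
($\xi<\omega_1$) represent an antichain. Let $p_\xi\in\cG$ test $B^\xi$. There
are a stronger condition $s\in2^n$ and an integer $k$ such that $s$ forces
$\mu^c_{p_\xi}(B^\xi_c)>1/k$ for uncountably many $\xi$. Take $2kL_n$ such
$\xi$. Let $q\in\cG$ be above their $p_\xi$ and test the pairwise
intersections of their $B^\xi$. Choose $j\geq n$ such that, for these $\xi$,
we have $1_{B^\xi}\in\Phi^{p_\xi}_j$ and $e_j(p_\xi,q)<1/(2kL_n)$. Extend $s$
to force $c\cap[n,j)=\emptyset$. Then
$\mu^{c,j}_{p_\xi}=\mu^{c,n}_{p_\xi}\geq\mu^c_{p_\xi}/L_n$, and so
$\mu^{c,j}_q(B^\xi_c)>1/(2kL_n)$. This is impossible, as the intersections of
these $2kL_n$ sets are $\mu^{c,j}_q$--null.
\end{proof}

As usual for ccc quotients of Borel algebras, $\bB$ adds a point
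$\dot z\in\Omega^\kappa$ which lies in $B_c$ exactly when the class of $B_c$
is in the generic filter. Every $\bC*\bB$--name for a real is forced to equal
$\tau(c,\dot z)$ for some Borel $\tau\in\bV$. Hence $\con\leq\kappa^{\aleph_0}$
in the extension. Likewise, a name for a Borel subset of $X$ of positive
measure has the form $P(c,\dot z)$, where $P$ is Borel and all its sections
$P(c,z)\subseteq X$ have positive measure. We call such a $P$ {\em a target}.

We will compare measures by means of the next lemma.

\begin{lemma}\label{compare}
Let $\cF$ be a sub-$\sigma$-field of a probability space. For
$m\in J\subseteq\omega$, let $k_m,k'_m$ be random probability densities on
$\Omega_m$ such that $k_m$ is $\cF$--measurable and $k'_m\leq L_m$. Let $K,K'$
be the corresponding random product measures on $\Omega$, uniform at the
levels outside $J$. Suppose that for all random variables $g$ with $|g|\leq1$,
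\[\Ex\int\big|\Ex[g\cdot(k'_m(\sigma)-k_m(\sigma))\mid\cF]\big|\,d\sigma
\leq\eta_m.\]
Then $\Ex\big\|\Ex[g\cdot(K'-K)\mid\cF]\big\|\leq\sum_{m\in J}L_m\eta_m$ for
all such $g$.
\end{lemma}

\begin{proof}
The norm is the increasing limit of the norms of the marginals on finitely
many levels, so we may assume that $J$ is finite. Write
\[\prod_mk'_m-\prod_mk_m=
\sum_m\Big(\prod_{i<m}k'_i\Big)(k'_m-k_m)\prod_{i>m}k_i.\]
In the $m$-th term, the first product, with its arguments fixed, is a random
variable bounded by $L_m$. The last product is $\cF$--measurable and has
integral 1.
\end{proof}

\section{The Forcing}
In this section we assume GCH, $\kappa\geq\aleph_2$ and $\cf(\kappa)>\omega$.
There are $\kappa$ bounded subsets of $\kappa$ of size at most $\aleph_1$. So
we may fix sets $a(\beta)\subseteq\beta$ ($\beta<\kappa$) of size at most
$\aleph_1$, among which each such bounded set occurs $\kappa$ times. Call
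$\beta$ {\em free\/} if $a(\beta)=\emptyset$. Call $C\subseteq\kappa$ {\em
closed\/} if $a(\beta)\subseteq C$ for all $\beta\in C$.

\begin{definition}
$\bP$ consists of the schemes whose kernels at each $\beta$ are over
$a(\beta)$, and are trivial if $\beta$ is free. It is ordered by $\leq$.
\end{definition}

Let $T$ be autonomous in $q\in\bP$. {\em The restriction\/} $q\rest T$ is the
scheme on $T$ with the kernels of $q$, whose tests at level $j$ are the
functions $\int\varphi\,d\nu^{c,j}_{q,z\rest T}$ for $\varphi\in\Phi^q_j$.
This operation does not change tests over $T$. Therefore
\begin{equation}\label{restr}
p\leq q\ \mbox{ and }\ S_p\subseteq T\quad\Longrightarrow\quad
p\leq q\rest T.
\end{equation}
If $C$ is closed, then $S_q\cap C$ is autonomous, and we write $q\rest C$ for
the restriction to it.

Suppose now that $q\rest T\leq r\in\bP$ and $S_r\cap S_q=T$. {\em The
amalgam\/} $r\oplus q\in\bP$ has the kernels of $r$ on $S_r$, the kernels of
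$q$ on $S_q\setminus T$, and the tests of both. For large $j$, the measure
$\mu^{c,j}_{r\oplus q}$ chooses $z\rest S_r$ according to $\mu^{c,j}_r$, and
then $z\rest S_q$ according to $\nu^{c,j}_{q,z\rest T}$. So
$e_j(r,r\oplus q)=0$ and $e_j(q,r\oplus q)=e_j(q\rest T,r)$ for large $j$.
Hence $r\oplus q$ is above both $r$ and $q$.

\begin{proposition}\label{cc}
$\bP$ satisfies the $\aleph_2$--cc.
\end{proposition}

\begin{proof}
Given $\aleph_2$ conditions, by CH we may assume that their sets $S_p$ form a
$\Delta$--system with root $R$. After discarding $\aleph_1$ of them, each
$S_p\setminus R$ is disjoint from $\bigcup_{\gamma\in R}a(\gamma)$, so $R$ is
autonomous. By CH, two of the conditions, $p$ and $q$, have the same
restriction to $R$. Let $r$ be $p$ with the tests of $p\rest R$ added. Then
$r\oplus q$ is above $p$ and $q$.
\end{proof}

\begin{theorem}\label{closed}
$\bP$ is strategically $\sigma$--closed.
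\end{theorem}

\begin{proof}
In a play $q_0\leq p_0\leq q_1\leq p_1\leq\ldots$ we have to choose the $p_n$
so that there is an upper bound. Suppose $q_n$ has been played. Let $m_0=0$.
For $n>0$, choose $m_n>m_{n-1}$ such that for all $j\geq m_n$
\[e_j(p_{n-1},q_n)\leq2^{-n}\quad\mbox{and}\quad
d^{q_n}_j+\sum_{i\leq n}|\Phi^{q_i}_j|\leq2^{j-n}.\]
Let $S_{p_n}=S_{q_n}$. Give $p_n$ the kernels of $p_{n-1}$ at the levels below
$m_n$, and those of $q_n$ at the other levels. Choose a Borel set $K_n$ over
$S_{q_n}$ such that, for every $c$:
\begin{itemize}
\item $(K_n)_c$ is compact, and $\mu^{c,j}_{p_n}((K_n)_c)>1-2^{-n}$ for
$j\leq n$;
\item the kernels of $p_n$ at levels $\leq n$, and the members of
$\Phi^{q_i}_j$ for $i,j\leq n$, are continuous in $z$ on $(K_n)_c$.
\end{itemize}
This is Lusin's theorem with a parameter. (The usual proof works, because the
sets that can be approximated in measure from inside by Borel sets with
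compact sections, and from outside by Borel sets with open sections, form a
$\sigma$--algebra.) Finally put
\[\Psi^n_j=\bigcup_{i\leq n}\big(\Phi^{q_i}_j\cup\{1_{K_i}\}\big),\qquad
\Phi^{p_n}_m=\Big\{\frac{L_j}{L_m}\,\rho^{p_n}_{j,m}\,\psi:
j\leq m,\ \psi\in\Psi^n_j\Big\}.\]
By \eqref{rho} these are tests. Also $|\Phi^{p_n}_m|=o(2^m)$ and
$\Psi^n_m\subseteq\Phi^{p_n}_m$. Thus $q_n\leq p_n\in\bP$.

For all $c,j,n$ and $\psi\in\Psi^n_j$ we have
\begin{equation}\label{step}
L_j\Big|\int\psi\,d\mu^{c,j}_{p_{n+1}}-\int\psi\,d\mu^{c,j}_{p_n}\Big|
\leq2^{-n-1}.
\end{equation}
For $j\geq m=m_{n+1}$ this is the choice of $m$. For $j<m$, the two measures
are $\rho^{p_n}_{j,m}\mu^{c,m}_{q_{n+1}}$ and
$\rho^{p_n}_{j,m}\mu^{c,m}_{p_n}$, so the left side is at most
$e_m(p_n,q_{n+1})$.

Define $r$ on $S=\bigcup_nS_{q_n}$ as follows. At a level $j\in[m_n,m_{n+1})$
it has the kernels of $q_n$ and the tests $\bigcup_{i\leq n}\Phi^{q_i}_j$.
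Then $r\in\bP$, and $r$ and $p_n$ have the same kernels below $m_{n+1}$.

\begin{claim}
If $\psi\in\Phi^{q_i}_j$, then
$\lim_l\int\psi\,d\mu^{c,j}_{p_l}=\int\psi\,d\mu^{c,j}_r$ for every $c$.
\end{claim}

\begin{proof}[Proof of the claim]
Regard $\mu_l=\mu^{c,j}_{p_l}$ as measures on the compact metrizable space
$\Omega^S$, and let $\mu$ be the weak limit of a subsequence. For
$l\geq n\geq j$, \eqref{step} gives $\mu_l((K_n)_c)\geq1-2^{1-n}$. Since
$(K_n)_c$ is closed, the same bound holds for $\mu$. By Tietze's theorem, it
follows that $\int\varphi\,d\mu_l\to\int\varphi\,d\mu$ along the subsequence
for each bounded Borel $\varphi$ that is continuous on almost all $(K_n)_c$.
This applies to $\psi$, so it remains to see that $\mu=\mu^{c,j}_r$.

Let $\beta\in S$, let $O$ be clopen and over $S\cap\beta$, and let
$\bar\sigma\in\prod_{m<M}\Omega_m$. For large $l$,
\[\mu_l\big(O\cap\{z_\beta\rest M=\bar\sigma\}\big)=\prod_{m<M}|\Omega_m|^{-1}
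\int_O\ \prod_{m\in c\cap[j,M)}k^r_{\beta,m}(c,z,\sigma_m)\,d\mu_l.\]
By the previous paragraph these identities pass to $\mu$. They say that under
$\mu$ each $z_\beta$ has the conditional law prescribed by $r$.
\end{proof}

The claim and \eqref{step} give $e_j(q_n,r)\leq e_j(q_n,p_l)+2^{-l}$ for all
$j$ and $l\geq n$. Letting $j\to\infty$ and then $l\to\infty$, we get
$q_n\leq r$.
\end{proof}

So $\bP$ adds no countable sequences, and by density its generic filter $\cG$
is adequate. Let $\bP^*=\bP*\bC*\bB(\cG)$. By \ref{ccc}, \ref{cc} and
\ref{closed}, $\bP^*$ preserves cofinalities. It forces $\con=\kappa$, since
$\kappa^{\aleph_0}=\kappa$ and the $\dot z_\alpha$ for free $\alpha$ are
distinct. A dense set of its conditions is given by the triples $(q,s,B)$ such
that $q$ tests $B$ and $s$ forces $\mu^c_q(B_c)>0$. We say that $r\in\bP$ {\em
reads\/} a $\bP^*$--name for a real {\em as\/} $\tau$ if $\tau$ is Borel over
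$S_r$ and $r$ forces that the name equals $\tau(c,\dot z)$. Each such name is
read by a dense set of conditions.
\medskip

Now we describe how to force $h_\beta(x)=y$. Let $\theta_m=1-2^{1-m}$. Fix
$q\in\bP$, $\beta\in S_q$ and an autonomous $T\subseteq S_q\cap\beta$. Fix also
$m^*\geq1$ such that $d^q_m+m\leq2^m$ for $m\geq m^*$. For such $m$, write
$k=k^q_{\beta,m}(c,z,\cdot)$ and
$\hat k(\ell)=\int k(\sigma)\sigma(\ell)\,d\sigma$ (for $\ell\in N_m$). Given
$(x,y)\in X\times Y$, put
\[k_{x,y}(\sigma)=k(\sigma)\Big(1+\theta_m\,y(|c\cap m|)
\big(\sigma(x(m))-\hat k(x(m))\big)\Big)\]
if $|\hat k(x(m))|\leq2^{-m}$, and $k_{x,y}=k$ otherwise. Then $k_{x,y}$ has
integral 1, and $2^{-m}\leq k_{x,y}/k\leq2$. For fixed $c$ and $t\in\Omega^T$,
let $\nu^j=\nu^{c,j}_{q,t}$. Let $\nu^j_{x,y}$ be defined in the same way, but
with the kernels $k_{x,y}$ at $\beta$ on the levels $m\geq m^*$.

\begin{lemma}\label{plant}
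Let $B$ be a Borel set and $P$ a target, both over $S_q$. Let $G(c,t)$ be the
set of all $(x,y)\in X\times Y$ such that
\begin{enumerate}
\item[$(\alpha)$] for almost all $j$, every $\varphi\in\Phi^q_j$ satisfies
$|\int\varphi\,d\nu^j_{x,y}-\int\varphi\,d\nu^j|\leq L_j^{-2}$,
\item[$(\beta)$]
$\nu^0_{x,y}\{z\in B_c:x\in P(c,z)\mbox{ and }h_\beta(x)=y\}>0$.
\end{enumerate}
If $c$ is infinite and $\nu^0(B_c)>0$, then $G(c,t)$ has positive measure.
\end{lemma}

\begin{proof}
First we show that $(\alpha)$ holds almost everywhere. Let $|g(x,y)|\leq1$,
and fix $z\rest\beta$. At level $m$,
\[\int g\cdot(k_{x,y}(\sigma)-k(\sigma))\,dx\,dy=
k(\sigma)\sum_{\ell\in N_m}g_\ell\,(\sigma(\ell)-\hat k(\ell))\]
for some numbers $g_\ell$ with $|g_\ell|\leq1/N_m$. The functions
$\sigma\mapsto\sigma(\ell)$ are orthonormal. So the $L^1$ norm of the right
side is at most
\[2\int k(\sigma)\Big|\sum_\ell g_\ell\,\sigma(\ell)\Big|\,d\sigma\leq
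2L_mN_m^{-1/2}=2L_m^{-5}.\]
Apply \ref{compare} on $X\times Y$, with $\cF$ trivial. As the kernels at all
other coordinates are unchanged, we get
\[\Big\|\int g\cdot(\nu^j_{x,y}-\nu^j)\,dx\,dy\Big\|\leq
\sum_{m\geq j}2L_m^{-4}\leq4L_j^{-4}.\]
Taking for $g$ the sign of the difference in $(\alpha)$, we see that the
absolute value of this difference has mean at most $4L_j^{-4}$. Since
$\sum_j|\Phi^q_j|L_j^{-2}<\infty$, the Borel--Cantelli lemma gives $(\alpha)$.

For $(\beta)$, choose $(x,y)$ uniformly and then $z$ according to
$\nu^0_{x,y}$. Different levels in $c$ use different bits of $y$, so
$\int\nu^0_{x,y}\,dy=\nu^0$. Hence $x$ and $z$ are independent, and the event
``$z\in B_c$ and $x\in P(c,z)$'' has positive probability. By Bessel's
inequality, $\sum_\ell\hat k(\ell)^2\leq\int k^2\leq L_m$. Thus
$|\hat k(x(m))|>2^{-m}$ has probability at most $4^mL_m/N_m$. Outside this
event, for $m^*\leq m\in c$, the conditional probability of
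$z_\beta(m)(x(m))\neq y(|c\cap m|)$ is at most $3\cdot2^{-m}$. So
$h_\beta(x)=^*y$ almost surely. Finally, flipping finitely many given bits of
$y$ preserves the null sets of the joint law, and does not affect the event
above. So that event meets ``$h_\beta(x)=y$'' with positive probability, and
we finish by Fubini's theorem.
\end{proof}

\begin{proposition}\label{catch}
Assume that:
\begin{enumerate}
\item[(i)] $(q,s,B)\in\bP^*$, $\beta\in S_q$, and $P$ is a target over $S_q$;
\item[(ii)] $C\subseteq a(\beta)$ is closed and non-empty, $T=S_q\cap C$, and
$G$ is the Borel set defined in \ref{plant};
\item[(iii)] $q\rest C\leq r\in\bP$, $S_r\subseteq C$, and
$\tau(c,z)\in X\times Y$ is Borel over $S_r$;
\item[(iv)] $s$ forces $\mu^c_r\{z:\tau(c,z)\in G(c,z\rest T)\}>0$.
\end{enumerate}
Then some condition above $(q,s,B)$ and $r$ forces that
$(x,y)=\tau(c,\dot z)$ satisfies $x\in P(c,\dot z)$ and $h_\beta(x)=y$.
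\end{proposition}

\begin{proof}
Let $D^l$ be the set of $(c,z)$ such that $\tau(c,z)\in G(c,z\rest T)$ and the
inequalities of \ref{plant}$(\alpha)$ hold for all $j\geq l$. Choose
$s'\supseteq s$ and $l$ such that $s'$ forces $\mu^c_r(D^l_c)>0$. Obtain $q'$
from $r\oplus q$ by using the kernels $k_{\tau(c,z)}$ at $\beta$ whenever
$(c,z)\in D^l$. The new kernels are over $a(\beta)$, and $d_m$ grows by at
most $m$. So $q'\in\bP$. Conditioning on $z\rest S_r$, we get
$e_j(r\oplus q,q')\leq L_j^{-1}$ for large $j$. Hence $q'\geq r\oplus q$.

Let $B'\subseteq B$ be the set where $(x,y)=\tau(c,z)$ satisfies
$x\in P(c,z)$ and $h_\beta(x)=y$. By \ref{plant}$(\beta)$, $s'$ forces
$\mu^c_{q'}(B'_c)>0$. Once $1_{B'}$ is added to the tests of $q'$, the
condition $(q',s',B')$ is as required.
\end{proof}

\section{The first model: all possible values of the continuum}
We keep the assumptions of Section 3 until Theorem \ref{A} is proved. The
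spaces $X$, $Y$ and $\R$ are Borel isomorphic by maps preserving null sets, so
we may pass freely between them.

\begin{theorem}
$\bP^*$ forces {\rm (vW)}.
\end{theorem}

\begin{proof}
Let $\dot f$ be a name for a function from $X$ to $\R$, and let $p\in\bP$.
Take $\aleph_2$ disjoint pairs $\{\alpha,\alpha'\}$ of free coordinates. For
each, choose $p_\alpha\geq p$ which reads $\dot f(x_\alpha)$ as $\tau_\alpha$,
with $\alpha,\alpha'\in S_\alpha=S_{p_\alpha}$. As in \ref{cc}, we may assume
that:
\begin{itemize}
\item the $S_\alpha$ form a $\Delta$--system whose root $R$ is autonomous in
each $p_\alpha$, and $\alpha,\alpha'\notin R$;
\item the order isomorphisms between the $S_\alpha$ fix $R$ pointwise and
match the triples $(\alpha,p_\alpha,\tau_\alpha)$.
\end{itemize}
Let $y_\alpha\in Y$ code the noises of $p_\alpha$ at the coordinates in the
non-empty set $S_\alpha\setminus(R\cup\{\alpha\})$. Use the same measure
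preserving Borel isomorphism for all $\alpha$. Under every
$\nu^{c,0}_{p_\alpha,t}$ (for $t\in\Omega^R$), the pair $(x_\alpha,y_\alpha)$
is uniform on $X\times Y$. The coordinates can be recovered from the noises,
so there is a single Borel function $F$ such that, for all $\alpha$ and $c$,
\[\tau_\alpha(c,z)=F(c,z\rest R,x_\alpha,y_\alpha)\qquad
\mu^c_{p_\alpha}\mbox{--almost surely.}\]
Extend all the $p_\alpha$ in the same way to test this equality, so that they
force it for $\dot z$. Then $p'=p_\alpha\rest R$ does not depend on $\alpha$,
and $p'\geq p$ by \eqref{restr}.

There is a set $I$ of $\aleph_1$ indices such that
$\bigcup_{\alpha\in I}S_\alpha$ is bounded in $\kappa$. (If
$\cf(\kappa)=\omega_1$, use the pigeonhole principle.) Choose a closed $C$ and
$\beta$ with $\bigcup_{\alpha\in I}S_\alpha\subseteq C\subseteq a(\beta)$. We
claim that $p'$ forces that $\dot f$ agrees on a full set with the Borel
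function
\[g(x)=F(c,\dot z\rest R,x,h_\beta(x)).\]
Let $(q,s,B)$ be a condition with $q\geq p'$, and let $P$ be a target. We may
assume that $\beta\in S_q$ and that $P$ is over $S_q$. Let $T=S_q\cap C$. Pick
$\alpha\in I$ with $S_\alpha\cap S_q=R$, and put
$r=(q\rest C)\oplus p_\alpha$. The measure $\mu^c_r$ is equivalent to one
under which $z\rest T$ is distributed according to $\mu^c_q$, and
$\tau=(x_\alpha,y_\alpha)$ is uniform and independent of $z\rest T$. So
\ref{plant} gives \ref{catch}(iv). The condition provided by \ref{catch}
forces $x_\alpha\in P(c,\dot z)$ and $\dot f(x_\alpha)=g(x_\alpha)$.
\end{proof}

It is proved in \cite{RS} that (SM) is equivalent to the following statement:
whenever $A\subseteq X\times Y$ and its complement are both full, there is a
Borel $h:X\to Y$ such that $\{x:(x,h(x))\in A\}$ is not measurable. So the
next result completes the proof of Theorem \ref{A}.

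\begin{theorem}
Let $\cf(\kappa)>\omega_1$. Then $\bP^*$ forces that for all full sets
$A_0,A_1\subseteq X\times Y$ there is a continuous $h:X\to Y$ such that both
sets $\{x:(x,h(x))\in A_i\}$ are full.
\end{theorem}

\begin{proof}
Let $\dot A_0,\dot A_1$ be names for full sets. For $i<2$ and each Borel set
$G$ with sections $G(c,z)\subseteq X\times Y$, choose a name $\dot a_{i,G}$
for a point of $\dot A_i$ which lies in $G(c,\dot z)$ whenever this set has
positive measure. Choose also a maximal antichain of $\bP$ whose members read
$\dot a_{i,G}$. By CH and \ref{cc}, there is a closed set $C$ of size
$\aleph_1$ such that $S_r\subseteq C$ for all $r$ in these antichains,
whenever $G$ is over a countable subset of $C$. Since $\cf(\kappa)>\omega_1$,
there is $\beta$ with $C\subseteq a(\beta)$. We show that $h_\beta$ works.

Let $i<2$, let $(q,s,B)$ and $P$ be as in \ref{catch}(i), and let $T,G$ be as
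in \ref{catch}(ii). Take a common extension of $q\rest C$ and a member of the
antichain for $\dot a_{i,G}$, and restrict it to $C$. By \eqref{restr}, we get
$r\geq q\rest C$ with $S_r\subseteq C$ which reads $\dot a_{i,G}$ as some
$\tau$. We may assume that $r$ tests the set
\[D=\{(c,z):G(c,z\rest T)\mbox{ has positive measure and }
\tau(c,z)\notin G(c,z\rest T)\}.\]
As $r$ forces $\dot z\notin D_c$, we have $\mu^c_r(D_c)=0$ for generic $c$. By
\eqref{null} applied to $q\leq r\oplus q$, the condition $s$ forces that
$\nu^{c,0}_{q,z\rest T}(B_c)>0$ on a set of positive $\mu^c_r$--measure. With
\ref{plant}, this gives \ref{catch}(iv). So a condition above $(q,s,B)$ forces
that some $x\in P(c,\dot z)$ satisfies $(x,h_\beta(x))\in\dot A_i$.
\end{proof}

It remains to see, in ZFC, that the restriction on the cofinality is needed.
A sequence $\langle H(n):n<\omega\rangle$ {\em captures\/} a sequence $\eta$
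if $\eta(n)\in H(n)$ for almost all $n$. It has {\em width\/} $b(n)$ if
$|H(n)|\leq b(n)$ for all $n$. A set $W\subseteq2^\omega$ is {\em
null-additive\/} if $W+N$ is null for every null set $N$. We use two known
theorems.
\begin{itemize}
\item (Bartoszy\'nski, see \cite[\S2.3]{BJ}.) There are $\cof(\cN)$ sequences
of width $2^n$ such that each element of $\omega^\omega$ is captured by one of
them.
\item (Shelah \cite{Sh445}, see \cite[\S2.7]{BJ}.) $W$ is null-additive if and
only if for every partition of $\omega$ into finite intervals $I_n$, a single
sequence of width $2^n$ captures $\langle\eta\rest I_n:n<\omega\rangle$ for
all $\eta\in W$.
\end{itemize}
Merging consecutive intervals shows that in the second theorem $2^n$ may be
replaced by $32^n$.

\begin{proof}[Proof of Theorem \ref{B}]
Call a subset $A$ of a product of two Cantor spaces {\em evasive\/} if it is
not null, but $\{x:(x,g(x))\in A\}$ is null for every Borel $g$. Such a set has
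null horizontal sections, so it is not measurable. Its characteristic
function, transferred to $\R^2$, refutes (SM). Since
$\cf(\cof(\cN))\geq\add(\cN)$, it suffices to find an evasive set in each of
the following cases.
\medskip

\noindent{\sc Case 1:} $\cf(\con)=\add(\cN)=\lambda$.\quad Take a non-null
$Z\subseteq2^\omega$ and $r:Z\to\lambda$ such that all the sets
$\{x:r(x)\leq\xi\}$ are null. Write the family of Borel functions as an
increasing union of families $\cF_\xi$ ($\xi<\lambda$) of size less than
$\con$. Let
\[A=\{(x,y):x\in Z\mbox{ and }y\neq g(x)\mbox{ for all }g\in\cF_{r(x)}\}.\]
The vertical sections of $A$ over $Z$ are non-null, so $A$ is non-null. If
$g\in\cF_\xi$ and $(x,g(x))\in A$, then $r(x)<\xi$. Thus $A$ is evasive.
\medskip

\noindent{\sc Case 2:} $\cof(\cN)<\con$.\quad Let
$W=\{\eta_\xi:\xi<\lambda\}$ be a set of the least cardinality $\lambda$ that
is not null-additive. Let $N$ be null with $Z=W+N$ non-null. For $x\in Z$, let
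$r(x)$ be the least $\xi$ with $x\in\eta_\xi+N$. By minimality, the sets
$\{x:r(x)\leq\xi\}$ are null. Fix intervals $I_n$ for which no sequence of
width $32^n$ captures all of $W$. For each $\xi<\lambda$ choose $H_\xi$ of
width $2^n$ capturing, on these intervals, all $\eta_\zeta$ with $\zeta<\xi$.
Write $H_\xi(n)$ as a row of $2^n$ elements of $2^{I_n}$.

Let $\Gamma_n$ be the additive group of $2^n\times2^n$ matrices with entries
in $2^{I_n}$, whose rows are indexed by the binary sequences of length $n$.
Let $\Gamma=\prod_n\Gamma_n$. For $t\in2^\omega$ define $u_\xi(t)\in\Gamma$:
its $n$-th matrix has $H_\xi(n)$ in the row $t\rest n$, and zeros elsewhere.
Let $M$ be an elementary submodel of size $\cof(\cN)$ containing these
objects, with $\cof(\cN)\subseteq M$. Then $Z\cap M$ and $\Gamma\cap M$ are
non-null. Fix $t\in2^\omega\setminus M$, and put
\[A=\{(x,y+u_{r(x)}(t)):x\in Z\cap M,\ y\in\Gamma\cap M\}.\]
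This set is non-null. Suppose that $Z'=\{x:(x,g(x))\in A\}$ is non-null for
some Borel $g$. Choose continuous $g_n:2^\omega\to\Gamma_n$ such that
$g_n(x)=g(x)(n)$ outside a set of measure $2^{-n}$. There are only countably
many continuous functions into $\Gamma_n$. So some sequence
$\langle\cK_n:n<\omega\rangle\in M$ of sets of such functions has width $2^n$
and captures $\langle g_n:n<\omega\rangle$. Put
$K_x(n)=\{k(x):k\in\cK_n\}$. Removing a null set from $Z'$, we may assume that
$K_x$ captures $g(x)$ for all $x\in Z'$.

Let $x\in Z'$, say $g(x)=y+u_{r(x)}(t)$ with $y\in M$. The set of $t'$ such
that $K_x$ captures $y+u_{r(x)}(t')$ belongs to $M$ and contains $t$. So it
contains some $t'\in M$, and $t'\neq t$. Hence, for almost all $n$,
$H_{r(x)}(n)$ is a row of a difference of two matrices from $K_x(n)$.

For any $x$, let $H^x(n)$ be the set of all entries of such differences. It
has at most $16^n$ elements and depends continuously on $x$. We have shown
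that $H^x$ captures $\eta_\zeta$ whenever $x\in Z'$ and $r(x)>\zeta$. So each
$\eta_\zeta$ is captured by $H^x$ for a set of $x$ of positive measure.
Therefore every $\eta_\zeta$ is captured by
\[H(n)=\big\{v\in2^{I_n}:\{x:v\in H^x(n)\}\mbox{ has measure at least }
2^{-n}\big\}.\]
But $|H(n)|\leq32^n$, a contradiction.
\end{proof}

\section{The second model: functions of several variables}
Here we prove Theorem \ref{C}. Assume $\bV={\bf L}$, and let
$\kappa>\aleph_\omega$ be regular. Besides GCH we need only {\em a cofinal
Kurepa family}: a cofinal family $\cK$ of countable subsets of $\kappa$ such
that $\{S\cap T:T\in\cK\}$ is countable for each countable $S$. Such families
exist in ${\bf L}$ on every cardinal; see Todorcevic \cite{To07} and Brian
\cite[Theorem 2.4]{Br}.

\begin{lemma}\label{narrow}
There are finite sets $F_S(m)\subseteq S$, for countable $S\subseteq\kappa$
and $m<\omega$, such that:
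\begin{enumerate}
\item $|F_S(m)|\leq m/4$ and $|F_S(m)|=o(m)$;
\item each element of $S$ lies in almost all $F_S(m)$;
\item $F_S(m)\cap T=F_T(m)\cap S$ for almost all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $F_S$ for $S\in\cK$ by recursion along a well-ordering of $\cK$. Let
$T_0,T_1,\ldots$ be earlier members realizing all the traces of earlier
members on $S$. Let $s_0,s_1,\ldots$ list $S\setminus\bigcup_iT_i$. (Either
list may be finite.) Put
\[F^n(m)=\{s_i:i\leq n\}\cup\bigcup_{i\leq n}(F_{T_i}(m)\cap S).\]
Choose increasing $m_n$ such that, for $m\geq m_n$, the equality in (3) holds
for all pairs from $T_0,\ldots,T_n$, and $|F^n(m)|\leq m/(n+4)$. Let
$F_S(m)=F^n(m)$ on $[m_n,m_{n+1})$, and $F_S(m)=\emptyset$ below $m_0$. Then
(3) holds for $S$ and each $T_i$, and so for $S$ and each earlier $T$. For
$S\notin\cK$, put $F_S(m)=F_T(m)\cap S$ for some $T\in\cK$ containing $S$.
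\end{proof}

\begin{definition}
{\em A ladder system\/} consists of a set $E\subseteq\kappa$ of ordinals of
cofinality $\omega_1$, non-stationary in every ordinal of cofinality
$\omega_2$, and of {\em a ladder\/} at each $\beta\in E$. The ladder consists
of an integer $n_\beta\geq1$, an increasing sequence of successor ordinals
$\langle\alpha^\beta_\xi:\xi<\omega_1\rangle$ with limit $\beta$ (its {\em
points\/}), and pairwise disjoint countable sets $D^\beta_w\subseteq\beta$ for
$w\in[\omega_1]^{\leq n_\beta}$. We write
$S^\beta_I=\bigcup_{w\subseteq I}D^\beta_w$ for $I\subseteq\omega_1$, and
$T^\beta=S^\beta_{\omega_1}$. We demand:
\begin{enumerate}
\item[(a)] $\alpha^\beta_\xi\in D^\beta_{\{\xi\}}$ and
$S^\beta_\xi\subseteq\alpha^\beta_\xi$;
\item[(b)] if $\gamma\in E\cap D^\beta_w$, $\gamma'\in T^\beta$ and
$\alpha^\gamma_\xi\leq\gamma'<\gamma$, then
$S^\gamma_{\xi+1}\subseteq S^\beta_w$;
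\item[(c)] $T^\beta\cap\gamma$ is bounded in $\gamma$ for all
$\gamma\in E\cap\beta$.
\end{enumerate}
A countable set $S\subseteq\kappa$ is {\em suitable\/} if
$S^\gamma_{\xi+1}\subseteq S$ whenever $\gamma\in E\cap S$, $\gamma'\in S$ and
$\alpha^\gamma_\xi\leq\gamma'<\gamma$.
\end{definition}

Every countable set is contained in a suitable one. By (b), $S^\beta_I$ is
suitable for countable $I$. If $S$ is suitable and $\beta\in E\cap S$, then
$\{\xi:\alpha^\beta_\xi\in S\}$ is an ordinal $\delta$, and
$S\cap\beta\subseteq\alpha^\beta_\delta$.

Fix a ladder system. For suitable $S$ we define a scheme $p_S$ on $S$, without
tests. Its kernels outside $E$ are trivial. The kernels at $\beta\in E$ are
defined, for all $S$ at once, by recursion on $\beta$. For a non-empty
$w\in[\omega_1]^{\leq n_\beta}$ with $\xi=\max w$, let
\[x^\beta_w=\sum_{\zeta\in w}x_{\alpha^\beta_\zeta}\in X.\]
Let $y^\beta_w\in Y$ code the noises of $p_{S^\beta_{\xi+1}}$ at the
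coordinates in $D^\beta_w\setminus\{\alpha^\beta_\xi\}$. The coding is a
measure preserving Borel isomorphism which depends only on the order type of
this set. If the set is empty, let $y^\beta_w$ be the zero sequence.

Let $\cU_S(\beta,m)$ be the family of those $w$ for which
$\{\alpha^\beta_\zeta:\zeta\in w\}\subseteq F_S(m)$. Call
$w\in\cU_S(\beta,m)$ {\em clear\/} if $x^\beta_w(m)\neq x^\beta_v(m)$ for all
other $v\in\cU_S(\beta,m)$ with $\max v\leq\max w$. If $\beta\notin F_S(m)$,
the kernel at $(\beta,m)$ is trivial. Otherwise it is
\[k^{p_S}_{\beta,m}(c,z,\sigma)=\prod_{w\ \rm clear}
\Big(1+\theta_m\,y^\beta_w(|c\cap m|)\,\sigma(x^\beta_w(m))\Big),\]
where again $\theta_m=1-2^{1-m}$. The clear sets use distinct arguments of
$\sigma$, so the integral is 1. Also $d_m\leq m|F_S(m)|2^{|F_S(m)|}$. Hence
$p_S$ is a scheme.

\begin{lemma}\label{cohere}
Let $S\subseteq S'$ be suitable. For all large $j$ and all $c$, the marginals
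of $\mu^{c,j}_{p_{S'}}$ and $\mu^{c,j}_{p_S}$ on $\Omega^S$ differ in norm by
at most $2L_j^{-2}$.
\end{lemma}

\begin{proof}
Let $F_{S'}(m)\cap S=F_S(m)$ for $m\geq j$, and work under
$\mu^{c,j}_{p_{S'}}$. Fix $\beta\in E\cap S$, let
$\delta=\{\xi:\alpha^\beta_\xi\in S\}$, and let $\cF$ be generated by
$z\rest(S\cap\beta)$. Let $m\geq j$ and $\beta\in F_S(m)$, and let $k,k'$ be
the kernels of $p_S,p_{S'}$ at $(\beta,m)$. Every $w$ in
$\cU=\cU_{S'}(\beta,m)\setminus\cU_S(\beta,m)$ has $\max w\geq\delta$. Its
last point has trivial kernels and lies above $S\cap\beta$, so $x^\beta_w(m)$
is uniform given $\cF$. The sets in $\cU$ do not affect which members of
$\cU_S(\beta,m)$ are clear. Therefore
\[k'(\sigma)-k(\sigma)=k(\sigma)\sum_{\emptyset\neq\cV\subseteq\cU}g_\cV
\prod_{\ell\in Q_\cV}\sigma(\ell),\qquad
Q_\cV=\{x^\beta_w(m):w\in\cV\},\]
for random variables $g_\cV$ bounded by 1. Given $\cF$, each value of $Q_\cV$
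has probability at most $2^m/N_m$. The characters
$\prod_{\ell\in Q}\sigma(\ell)$ are orthonormal. So, for $|g|\leq1$, the
function $\Ex[gg_\cV\prod_{\ell\in Q_\cV}\sigma(\ell)\mid\cF]$ of $\sigma$ has
$L^2$ norm at most $(2^m/N_m)^{1/2}$. There are at most $L_m$ sets $\cV$, and
$k\leq L_m$. Thus \ref{compare} applies, with $\eta_m=2^{m/2}L_m^{-4}$ if
$\beta\in F_S(m)$, and $\eta_m=0$ otherwise.

Consequently, when we pass from $S\cap\beta$ to $S\cap(\beta+1)$, the distance
between the two marginals grows by at most
$\sum\{2^{m/2}L_m^{-3}:m\geq j,\ \beta\in F_S(m)\}$. It does not grow at
coordinates outside $E$, and at limits it is the supremum of the earlier
distances. The total is at most
$\sum_{m\geq j}m2^{m/2}L_m^{-3}\leq2L_j^{-2}$.
\end{proof}

Let $\cG$ consist of the schemes $p_S$ equipped with arbitrary tests.
Countably many sequences of tests can be merged into one by diagonalization,
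so \ref{cohere} shows that $\cG$ is adequate. A Borel set over a suitable $S$
is zero in $\bB(\cG)$ exactly when it is $\mu^c_{p_S}$--null. If
$\{\beta\}\cup S^\beta_w\subseteq S$, then for large $m$ the set $w$ is clear
with probability at least $1-2^m/N_m$. Also $(1-\theta_m)/2=2^{-m}$. So, by
the Borel--Cantelli lemma, $\bC*\bB(\cG)$ forces
\begin{equation}\label{eq}
h_\beta(x^\beta_w)=^*y^\beta_w\qquad\mbox{whenever }y^\beta_w\neq0.
\end{equation}

\begin{lemma}\label{random}
Let $M$ be a countable elementary submodel containing the ladder system and
$\beta\in E$. Let $S=M\cap\kappa$, $\delta=M\cap\omega_1$ and
$S'=S\cup S^\beta_{\delta+1}$. Then $S$ and $S'$ are suitable. Under
$\mu^c_{p_{S'}}$, the law of $(z\rest S,x_{\alpha^\beta_\delta})$ is
equivalent to the product of $\mu^c_{p_S}$ and the uniform measure on $X$.
\end{lemma}

\begin{proof}
By elementarity, $S$ is suitable and $S\cap T^\beta=S^\beta_\delta$. Let
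$\gamma\in E\cap S'$, $\gamma'\in S'$ and
$\alpha^\gamma_\xi\leq\gamma'<\gamma$.
\begin{itemize}
\item If $\gamma\in S\setminus\{\beta\}$, then $S$ meets $[\gamma',\gamma)$.
Indeed, for $\gamma'\notin S$ use $\beta$ if $\gamma>\beta$, and use
$\sup(T^\beta\cap\gamma)$ and (c) if $\gamma<\beta$. So
$S^\gamma_{\xi+1}\subseteq S$.
\item If $\gamma=\beta$, then $\xi\leq\delta$ by (a).
\item If $\gamma\notin S$, then $T^\beta$ meets $[\gamma',\gamma)$. Indeed,
for $\gamma'\in S$ the ordinal $\min(T^\beta\setminus\gamma')$ is in $M$, and
so is below $\gamma$. By (b), $S^\gamma_{\xi+1}\subseteq S^\beta_{\delta+1}$.
\end{itemize}
So $S'$ is suitable. These cases also show that, from some level on, $p_{S'}$
has the kernels of $p_S$ on $S\setminus\{\beta\}$, and those of
$p_{S^\beta_{\delta+1}}$ on $S'\setminus S$. From some level on, its kernel at
$\beta$ is that of $p_S$ times the factors for the clear $w$ with
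$\max w=\delta$. Change finitely many kernels so that the first description
holds at all levels, and use the kernels of $p_S$ at $\beta$ on the
exceptional levels. We get an equivalent measure.

Under this measure, $x_{\alpha^\beta_\delta}$ and the $y^\beta_w$ with
$\max w=\delta$ are determined by disjoint groups of the variables $U_\gamma$,
$\gamma\in S'\setminus S$. So they are independent, and jointly independent of
$z\rest(S\cap\beta)$. Each extra factor at $\beta$ uses its own bit of one of
these $y^\beta_w$, and this bit has mean zero. Averaging over these bits, we
see that given $z\rest(S\cap\beta)$ and $x_{\alpha^\beta_\delta}$, the
coordinate $z_\beta$ has the law prescribed by $p_S$. The other coordinates in
$S$ are also chosen as in $p_S$. So the joint law is exactly the product.
\end{proof}

Let $\bQ$ be the forcing whose conditions are ladder systems with
$E\subseteq\varepsilon+1$, for a specified {\em top\/} $\varepsilon<\kappa$,
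ordered by end-extension. At limit stages of an increasing sequence of
conditions we take the union and add the supremum of the tops as a non-member
of $E$. If this is done at all limit stages, these suprema witness the
required non-stationarity. So $\bQ$ is strategically closed in every length
below $\kappa$, and $|\bQ|=\kappa$. It adds no sequences of length less than
$\kappa$, and it preserves cofinalities.

Our model is the extension by $\bQ*\bC*\bB(\cG)$, where $\cG$ comes from the
generic ladder system. By \ref{ccc}, cofinalities are preserved. Also
$\con=\kappa$ there, as the $\dot z_\alpha$ for $\alpha\notin E$ are distinct.

\begin{proposition}\label{guess}
In $\bV^\bQ$, let $\dot f$ be a $\bC*\bB(\cG)$--name for a function from $X^n$
to $\R$. Then for some $\beta\in E$ it is forced that countably many Borel
functions cover $\dot f$ on $\{x_{\alpha^\beta_\xi}:\xi<\omega_1\}^n$.
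\end{proposition}

\begin{proof}
We give a density argument in $\bV$. Let $\vartheta=\aleph_{2n+2}$. Above a
given condition, build an increasing sequence of conditions with tops
$\varepsilon_i$ ($i\leq\vartheta$), treating limit stages as above. Put
$\alpha_i=\varepsilon_i+1$. For $u\in[\vartheta]^n$, the finite list of the
values of $\dot f$ on $\{x_{\alpha_i}:i\in u\}^n$ is given by a Borel function
$\tau_u(c,\dot z)$. We arrange that $\alpha_i<\varepsilon_{i+1}$, and that the
condition number $\max u+1$ decides $\tau_u$, which is over a countable subset
of $\varepsilon_{\max u+1}$. Let $C_u\subseteq\varepsilon_{\max u+1}$ have
size at most $\aleph_1$, contain that subset and the $\alpha_i$ for $i\in u$,
and satisfy $T^\gamma\subseteq C_u$ for $\gamma\in E\cap C_u$.

Colour $v\in[\vartheta]^{2n}$ by the isomorphism type of the well-ordered set
$\bigcup_{u\subseteq v}C_u$, equipped with the $\alpha_i$, $C_u$ and $\tau_u$
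(indexed by their positions in $v$), with its ladders, and with the $F_S$ for
its countable subsets $S$. There are at most $\aleph_2$ colours. By the
Erd\H os--Rado theorem there is a homogeneous set of order type $\omega_2$. We
renumber it as $\omega_2$ and discard the other indices.

Write $\phi(u)$ for the $\phi$-th element of $C_u$. Let $J_\phi$ be the set of
$k<n$ such that changing only the $k$-th element of $u$, within its position,
changes $\phi(u)$. By homogeneity this is well defined. Let $u[J]$ be the set
of the elements of $u$ whose positions are in $J$. If $u[J_\phi]=v[J_\phi]$,
then $\phi(u)=\phi(v)$: move both $u$ and $v$ to their coordinatewise maximum,
one entry at a time, starting from the top. In the other direction,
\begin{equation}\label{canon}
\phi(u)=\psi(v)\quad\Longrightarrow\quad u[J_\phi]=v[J_\psi].
\end{equation}
To see this we may assume, by homogeneity, that $u\cup v$ consists of limit
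ordinals. Suppose $i\in u[J_\phi]\setminus v[J_\psi]$. If $i\in v$, replace it
in $v$ by $i+2$; this does not change $\psi(v)$. Now replacing $i$ by $i+1$ in
$u$ keeps the relative position of $u$ and $v$. So it does not change
$\phi(u)$, a contradiction.

Let $M$ be a countable elementary submodel containing all these objects. Let
$\Lambda$ be the set of ordinals in $M$ below the order type of the $C_u$, and
put $R_u=\{\phi(u):\phi\in\Lambda\}$. For $u\subseteq2n$ we have
$R_u=C_u\cap M$. So, by elementarity and homogeneity, each $\tau_u$ is over
$R_u$, and
\begin{equation}\label{pair}
\gamma\in E\cap R_u,\quad\gamma'\in R_v,\quad
\alpha^\gamma_\xi\leq\gamma'<\gamma\quad\Longrightarrow\quad
S^\gamma_{\xi+1}\subseteq R_u.
\end{equation}

Let $H$ be the set of non-zero limit ordinals below $\omega_2$. For
$w\subseteq H$ with $|w|=|J_\phi|$, put $\phi^*(w)=\phi(u)$, where $u$ is any
set with $u[J_\phi]=w$. We may fill each of the other positions of $u$ with
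the least available ordinal. Hence the order relation between $\phi^*(w)$ and
$\psi^*(w')$ depends only on $\phi$, $\psi$ and the relative position of $w$
and $w'$. For $w\in[H]^{\leq n}$ and $I\subseteq H$, put
\[D_w=\{\phi^*(w):\phi\in\Lambda,\ |J_\phi|=|w|\},\qquad
S_I=\bigcup_{w\subseteq I}D_w.\]

\begin{claim}
For some $I\subseteq H$ of order type $\omega_1$, the $\alpha_i$ ($i\in I$)
and the $D_w$ ($w\subseteq I$) form a ladder at $\beta=\sup_{i\in I}\alpha_i$.
\end{claim}

\begin{proof}[Proof of the claim]
The $D_w$ are disjoint by \eqref{canon}. Demand (a) holds because
$\alpha_i\in D_{\{i\}}$, and $C_u\subseteq\alpha_i$ for $u\subseteq i$. For
(b), let $\gamma=\phi^*(w)$. Choose $u_0,u_1$ with
$u_0[J_\phi]=u_1[J_\phi]=u_0\cap u_1=w$. By \eqref{pair}, the set
$S^\gamma_{\xi+1}$ in question is contained in $R_{u_0}\cap R_{u_1}$. By
\eqref{canon}, this intersection is contained in $S_w$.

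We choose $I$ so as to get (c). For $\phi\in\Lambda$ and $v\subseteq H$ with
$|v|<|J_\phi|$, put
\[g_{\phi,v}(i)=\sup\{\phi^*(v\cup w)+1:v<w\subseteq H\cap i,\
|v\cup w|=|J_\phi|\},\]
where $v<w$ means that all of $v$ lies below all of $w$. If $v<w<w'$, then
$\phi^*(v\cup w)<\phi^*(v\cup w')$. Indeed, these ordinals are distinct, their
order is always the same, and there is no infinite decreasing sequence. So
$g_{\phi,v}$ is continuous, non-decreasing and not eventually constant. Its
supremum has cofinality $\omega_2$, so $g_{\phi,v}(i)\notin E$ for club many
$i<\omega_2$. By diagonal intersection, choose $i^*$ of cofinality $\omega_1$
such that $g_{\phi,v}(i^*)\notin E$ for all $\phi$ and all $v\subseteq i^*$.
Let $I\subseteq H\cap i^*$ be cofinal and of order type $\omega_1$.

Suppose that $\cf(\gamma)=\omega_1$ and $S_I\cap\gamma$ is unbounded in
$\gamma$. By the $\Delta$--system lemma, $\gamma$ is the limit of a sequence
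$\langle\phi^*(v\cup w_\zeta):\zeta<\omega_1\rangle$, where
$v<w_\zeta<w_{\zeta'}$ for $\zeta<\zeta'$ and the $w_\zeta$ are non-empty
subsets of $I$. Then $\gamma=g_{\phi,v}(i^*)\notin E$.
\end{proof}

The ordinal $\beta$ is the top of a condition at a limit stage of our
sequence. Alter that condition by putting $\beta$ into $E$, with the ladder
just found (identify $I$ with $\omega_1$). The result extends all the earlier
conditions, so it still decides the $\tau_u$ for $u\in[I]^n$. We show that it
forces the conclusion.

Let $u\in[I]^n$. We recover $\dot z\rest R_u$ coordinate by coordinate, in
increasing order. Let $\gamma=\phi(u)$ and $w=u[J_\phi]$, so $\gamma\in D_w$.
If $w=\emptyset$, then $\dot z_\gamma$ is part of the fixed parameter
$\dot z\rest D_\emptyset$. Otherwise let $\xi=\max w$. If $\gamma=\alpha_\xi$,
then $\dot z_\gamma=\pi^{-1}(x_{\alpha_\xi})$. In the remaining case,
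$\dot z_\gamma$ is the quantile given by the kernels of $p_{S^\beta_{\xi+1}}$
at $\gamma$ and by one of the noises coded in $y^\beta_w$. The coding, and the
place of this noise in it, depend only on $\phi$. By \eqref{pair}, these
kernels are over $R_u\cap\gamma$. They are determined by the structure on
$C_u$ recorded in the colour, and by the sets
$F_{S^\beta_{\xi+1}}(m)\cap R_u$. For almost all $m$ these sets equal
\[F_{R_u}(m)\cap\{\psi(u):\psi\in\Lambda,\ u[J_\psi]\subseteq\xi+1\}.\]
So, after identifying $R_u$ with $\Lambda$, only countably many recovery
procedures occur as $u$ varies.

By \eqref{eq}, each non-zero $y^\beta_w$ is one of the countably many finite
modifications of $h_\beta(\sum_{\xi\in w}x_{\alpha_\xi})$. By homogeneity, all
the $\tau_u$ become the same function when $R_u$ is identified with $\Lambda$.
Hence there is a countable family of Borel functions, with parameters $c$,
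$\dot z_\beta$ and $\dot z\rest D_\emptyset$, such that each
$\tau_u(c,\dot z)$ is the value of one of them at
$\langle x_{\alpha_\xi}:\xi\in u\rangle$. Finally, the set of indices of any
$n$--tuple can be completed to some $u\in[I]^n$ using the first $n$ elements
of $I$, whose points we treat as further parameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Identify $X$ with $\R$ by a Borel isomorphism preserving null sets. Work in
$\bV^\bQ$. Let $\dot f$ be a name for a function from $\R^n$ to $\R$, and let
$\beta$ be given by \ref{guess}. Each surjection $n\to k$ embeds $\R^k$ in
$\R^n$ as a closed subspace. Apply the theorems of Lusin and Tietze to each of
the Borel functions from \ref{guess}, on each of these subspaces. We get names
for countably many continuous functions on $\R^n$, and for symmetric Borel
null sets $\dot Z_k\subseteq\R^k$ ($1\leq k\leq n$), with the following
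property. These functions cover $\dot f$ at every $n$--tuple of points
$x_{\alpha^\beta_\xi}$ whose $k$ distinct entries form a tuple outside
$\dot Z_k$.

Take a continuous $\in$--chain $\langle M_\zeta:\zeta<\omega_1\rangle$ of
countable elementary submodels containing all these objects. Let
$\delta_\zeta=M_\zeta\cap\omega_1$, and put
\[A=\{x_{\alpha^\beta_{\delta_\zeta}}:\zeta<\omega_1\}.\]
By \ref{random}, the $\zeta$-th point avoids every null set coded in
$\bV[c][\dot z\rest(M_\zeta\cap\kappa)]$. This model contains the earlier
points and codes for the $\dot Z_k$. By Fubini's theorem, applied to one entry
at a time, no $k$--tuple of distinct elements of $A$ lies in $\dot Z_k$. So
our continuous functions cover $\dot f$ on $A^n$.

Finally, let $(s,B)$ be a condition in $\bC*\bB(\cG)$ and let $P$ be a target.
Take a countable elementary submodel $M$ containing them and the chain. Then
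$\delta=M\cap\omega_1$ is one of the $\delta_\zeta$. By \ref{random}, $s$
forces that $\{z\in B_c:x_{\alpha^\beta_\delta}\in P(c,z)\}$ is non-zero in
$\bB(\cG)$. Hence $A$ is forced to be full.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, {\em Set Theory: On the Structure
of the Real Line}, A K Peters, 1995.

\bibitem{Br} W.~Brian, {\em The Borel partition spectrum at successors of
singular cardinals}, arXiv:2210.11962.

\bibitem{CS} K.~Ciesielski and S.~Shelah, {\em Category analogue of
sup-measurability problem}, J. Appl. Anal. 6 (2000), 159--172.

\bibitem{GS} N.~Greenberg and S.~Shelah, {\em Models of Cohen measurability},
arXiv:1309.3938.

\bibitem{Ko} P.~Koszmider, {\em On coherent families of finite-to-one
functions}, J. Symbolic Logic 58 (1993), 128--138.

\bibitem{MP} M.~Magidor and G.~Plebanek, {\em On Boolean algebras with
strictly positive measures}, arXiv:1809.04118.

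\bibitem{RaSh} M.~Rabus and S.~Shelah, {\em Covering a function on the plane
by two continuous functions on an uncountable square -- the consistency},
arXiv:math/9706223.

\bibitem{RS} A.~Ros{\l}anowski and S.~Shelah, {\em Measured creatures}, Israel
J. Math. 151 (2006), 61--110; arXiv:math/0010070.

\bibitem{Sh89} S.~Shelah, {\em Consistency of positive partition theorems for
graphs and models}, in: Set Theory and its Applications, Lecture Notes in
Math. 1401, Springer, 1989, 167--193.

\bibitem{Sh445} S.~Shelah, {\em Every null-additive set is meager-additive},
Israel J. Math. 89 (1995), 357--376.

\bibitem{Sh473} S.~Shelah, {\em Possibly every real function is continuous on
a non-meagre set}, Publ. Inst. Math. (Beograd) 57(71) (1995), 47--60.

\bibitem{To87} S.~Todorcevic, {\em Partitioning pairs of countable ordinals},
Acta Math. 159 (1987), 261--294.

\bibitem{To07} S.~Todorcevic, {\em Walks on Ordinals and Their
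Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
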